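\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}

\title{A Short Variational Derivation of the Shock Conditions in Compressible Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gay-Balmaz and Yang have extended Hamilton's principle to compressible flows with shocks. Their main theorem states that critical points satisfy the bulk equations, the boundary conditions, and the Rankine--Hugoniot conditions. Its proof computes the full first variation on each side of the shock and then eliminates several auxiliary fields. In this paper, we give a proof that needs neither step. We move the two fluid regions and the shock by one and the same diffeomorphism. This leaves every auxiliary term of the action unchanged and satisfies the thermodynamic constraint trivially, so that the first variation is the weak momentum balance itself. A single argument covers barotropic, non-isentropic, and heat-conducting fluids, for a general Lagrangian density and for fixed or free boundaries. A deformation of time gives, in the same way, the jump condition for energy and the dissipation law of barotropic shocks.
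\end{abstract}

\tableofcontents

\section{Introduction}

Across a shock, the density and velocity of a compressible fluid jump, and the Rankine--Hugoniot conditions relate these jumps to the speed of the front. For a piecewise smooth flow, these conditions and the differential equations away from the front are together equivalent to the weak form of the conservation laws. A variational derivation of shock dynamics is therefore complete as soon as it produces that weak form.

For the classical fluid action, this can be done by deforming the ambient space. Moreau \cite{Mo} used transport along smooth vector fields, which he called horizontal variation, to characterize possibly nonsmooth barotropic flows as critical points; see also Serre \cite{Se}. Gouin and Gavrilyuk \cite{GoGa} and Gouin \cite{Go} obtained the jump conditions for momentum and energy in conservative media from virtual displacements in spacetime. The method goes back to Noether's variation of the independent variables, whose form for elastic bodies with shocks is studied in \cite{GrTr}.

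Recently, Gay-Balmaz and Yang \cite{GY} proposed action principles in which the shock and the flow maps on its two sides all vary independently. These principles are special cases of
\begin{equation}\label{intro_AP}
\delta\int_{t_0}^{t_1}\sum_\pm\int_{M_\pm(t)}\Big(\ell(u,\rho,s)+\lambda+\rho D_tw+(s-\varsigma)D_t\gamma\Big)\dd x\dd t=0 .
\end{equation}
Here $\lambda$ is the density of a dissipation potential, used for barotropic fluids, and $w$ is a multiplier for mass conservation. The fields $\varsigma$ and $\gamma$, together with a constraint of d'Alembert type linking them, come from the variational thermodynamics of Gay-Balmaz and Yoshimura \cite{GBYo}. The main result of \cite{GY} is that \eqref{intro_AP} yields the bulk equations, boundary conditions, and jump conditions. It is proved for barotropic fluids (Theorem 3.1 there), for the full Euler system (Theorem 5.1), and with heat conduction (Theorem 6.1).

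The proof in \cite{GY}, which is the only one we know for these principles, expands the general first variation and integrates each term by parts. On the shock, the two flow maps give two vector relations and the displacement of the front gives a scalar one. All three contain auxiliary fields, which are eliminated using the jump conditions for $\rho$ and $s-\varsigma$ and the continuity of the derivatives of $w$ and $\gamma$. Separate eliminations are required in the bulk, on the boundary, and for the energy.

The aim of this paper is to show that these computations can be omitted. If the shock and both flow maps are moved by the flow of one smooth vector field $\xi$, then nothing changes in label space. The last three terms of \eqref{intro_AP} have constant integrals, the variational constraint reads $0=0$, and stationarity becomes
\[
\iint\big(m\cdot D_t\xi+p\dv\xi\big)\dd x\dd t=0,
\]
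where $m$ is the momentum density and $p$ the pressure. This identity contains the momentum equation, its jump condition, and the free-boundary condition. The balances of mass and entropy are read off from the variations of $w$ and $\gamma$, as in \cite{GY}.

The deformations we use are those of \cite{Mo,Go}, and weak forms have been extracted from thermodynamic variational principles before, for the purpose of discretization \cite{GaGB}. Our contribution is the observation that these deformations are admissible for \eqref{intro_AP}, up to one explicit correction when time is deformed in a heat-conducting fluid, and that they leave no auxiliary field to eliminate. We take from \cite{GY} only the formulation of the principles.

\paragraph{Content of the paper.}
In \S\ref{sec_pre}, we fix notation and carry out the only integration by parts that is needed. In \S\ref{sec_main}, we state the action principles and prove Theorems 3.1, 5.1, and 6.1 of \cite{GY} together. In \S\ref{sec_energy}, we recover the accompanying results on energy.

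\section{Preliminaries: balance laws in weak form}\label{sec_pre}

For $t\in[t_0,t_1]$, let $M(t)\subset\R^d$ be a smoothly moving compact domain with outward unit normal $\nu$. A smooth moving hypersurface $\Gamma(t)$ divides it into regions $M_\pm(t)$ with piecewise smooth boundaries $\Gamma(t)\cup S_\pm(t)$, where $S_\pm\subset\partial M$. We denote by $n$ the unit normal of $\Gamma$ pointing out of $M_+$, and by $v_s$ the speed of $\Gamma$ in the direction $n$. The regions swept out in spacetime are $\Omega$ and $\Omega_\pm$.

A field $a$ is \emph{piecewise smooth} if its restrictions $a_\pm$ to $\Omega_\pm$ are smooth up to the boundary. Its jump is $\jump a=a_+-a_-$. Derivatives are always taken on each side separately, and $\iint$ stands for the sum of the integrals over $\Omega_+$ and $\Omega_-$ with respect to ${\rm d}x\dd t$. A \emph{test function} is an element of $C_c^\infty((t_0,t_1)\times\R^d)$. It is \emph{interior} if it vanishes near $\partial M$; its support may still meet the shock.

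Let $u$ be a piecewise smooth velocity field such that $\partial M$ moves with normal speed $u\cdot\nu$. The material derivatives of a scalar $f$ and of a density $b$ are
\[
D_tf=\partial_tf+u\cdot\nabla f,\qquad \bar D_tb=\partial_tb+\dv(bu).
\]

\begin{lemma}\label{lem_weak}
Let $a$ be a piecewise smooth function and $F$ a piecewise smooth vector field. For every test function $\phi$,
\begin{equation}\label{green}
\begin{aligned}
\iint\big(aD_t\phi+F\cdot\nabla\phi\big)
={}&-\iint\big(\bar D_ta+\dv F\big)\phi
+\int_{t_0}^{t_1}\!\!\int_{\partial M}(F\cdot\nu)\,\phi\dd\sigma\dd t\\
&+\int_{t_0}^{t_1}\!\!\int_\Gamma\big(\jump{au+F}\cdot n-v_s\jump a\big)\phi\dd\sigma\dd t .
\end{aligned}
\end{equation}
Consequently, if the left-hand side vanishes for all interior $\phi$, then
\[
\bar D_ta+\dv F=0\quad\text{in }\Omega_\pm,\qquad
v_s\jump a=\jump{au+F}\cdot n\quad\text{on }\Gamma .
\]
If it vanishes for all $\phi$, then moreover $F\cdot\nu=0$ on $S_\pm$.
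\end{lemma}

\begin{proof}
Apply the divergence theorem to the spacetime field $\phi\,(a,au+F)$ on $\Omega_\pm$. The outward surface element is $\pm(-v_s,n)\dd\sigma\dd t$ along $\Gamma$ and $(-u\cdot\nu,\nu)\dd\sigma\dd t$ along $S_\pm$, which gives \eqref{green}. Now take $\phi$ supported inside $\Omega_\pm$, then near a point of $\Gamma$, then near a point of $S_\pm$.
\end{proof}

\section{Variational derivation of the fluid equations with shocks}\label{sec_main}

In this section, we write the three principles of \cite{GY} in a common notation and derive their critical point conditions.

\subsection{Geometric setting}

The motion is described by the shock $\Gamma(t)$ and by two paths $\varphi_\pm(t)$ of diffeomorphisms of $\R^d$, with velocities $u_\pm=\dot\varphi_\pm\circ\varphi_\pm^{-1}$. No matching of $\varphi_+$ and $\varphi_-$ is imposed at the shock. The domain $M$ is either fixed or, for a free boundary, a further unknown. In both cases one requires
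\begin{equation}\label{labels}
\varphi_\pm(t)^{-1}(S_\pm(t))\subset\partial\mathcal B_\pm
\end{equation}
for given label domains $\mathcal B_\pm$. Thus $\partial M$ moves with normal speed $u\cdot\nu$. In a fixed domain this means $u\cdot\nu=0$.

The other fields are piecewise smooth. They consist of densities $b\in\{\rho,s,\varsigma,\lambda\}$, where $\rho$ and $s$ are the mass and entropy densities, and scalars $f\in\{w,\gamma\}$, which are $C^1$ across the shock. Their \emph{material counterparts} are $(b\circ\varphi_\pm)\,|\det\nabla\varphi_\pm|$ and $f\circ\varphi_\pm$. The material counterpart of $\lambda$ is a prescribed function $\Lambda_\pm$ of the label alone.

\subsection{Action functional and admissible variations}

For a smooth Lagrangian density $\ell(u,\rho,s)$, the action is
\begin{equation}\label{action}
\A=\iint\ell(u,\rho,s)+\iint\big(\lambda+\rho D_tw+(s-\varsigma)D_t\gamma\big).
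\end{equation}
With subscripts denoting partial derivatives of $\ell$, the momentum density, pressure, temperature, and energy density are
\[
m=\ell_u,\qquad p=\ell-\rho\ell_\rho-s\ell_s,\qquad T=-\ell_s,\qquad E=m\cdot u-\ell .
\]

Variations are piecewise smooth and vanish near $t_0$ and $t_1$. The vector fields $\xi_\pm=\delta\varphi_\pm\circ\varphi_\pm^{-1}$ are arbitrary, except that $\xi\cdot\nu=0$ on a fixed boundary; a free boundary is displaced by $\xi\cdot\nu$. The normal displacement $\delta\Gamma$ of the shock is arbitrary, as are $\delta\rho$ and $\delta s$. The variations $\delta w$ and $\delta\gamma$ are arbitrary but continuous across $\Gamma$. We put
\[
D_\delta f=\delta f+\xi\cdot\nabla f,\qquad \bar D_\delta b=\delta b+\dv(b\xi).
\]
The definitions of $u$ and $\lambda$ give
\begin{equation}\label{kinematic}
D_\delta u=D_t\xi,\qquad \bar D_\delta\lambda=0,\qquad \bar D_t\lambda=0,
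\end{equation}
the first relation being the usual $\delta u=\partial_t\xi+[u,\xi]$. Finally, $\varsigma$ obeys the phenomenological and variational constraints
\begin{equation}\label{constraints}
\bar D_t\varsigma+k\cdot\nabla D_t\gamma=0,\qquad
\bar D_\delta\varsigma+k\cdot\nabla D_\delta\gamma=0,
\end{equation}
where $k$ is piecewise smooth and $j_s=Tk$ is the entropy flux. Variations with these properties are called \emph{admissible}. A motion is \emph{critical} if it satisfies the first constraint in \eqref{constraints} and $\delta\A=0$ for every admissible variation.

The principles of \cite{GY} are the following cases:
\begin{itemize}
\item[(B)] \emph{Barotropic fluid:} $\ell=\ell(u,\rho)$, $j_s=0$, and all terms and conditions involving $s,\varsigma,\gamma$ are omitted.
\item[(F)] \emph{Full Euler system:} $\lambda=0$ and $k=0$.
\item[(H)] \emph{Heat conduction:} $\lambda=0$.
\end{itemize}

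\begin{remark}[Form of the constraints]
In \cite{GY}, the constraints of case (H) are written with $j_s$, that is, as \eqref{constraints} multiplied by $T$. The two forms are equivalent for nonvanishing temperature. Zeros of $T$ cause no loss of generality. Indeed, the principle allows arbitrary $\delta\gamma$, and the local choices $\xi=0$, $\delta\gamma=x_i$ show that $j_s=Tk$ with $k$ piecewise smooth. One then keeps the factor $T$ in \eqref{constraints}, and the proofs below are unchanged.
\end{remark}

\subsection{Derivation of the bulk, boundary, and Rankine--Hugoniot conditions}

Cases (B), (F), and (H) of the next statement are Theorems 3.1, 5.1, and 6.1 of \cite{GY}. The Lie derivative of the one-form density $m$ has components $(\mathscr L_um)_i=\dv(m_iu)+m\cdot\partial_iu$.

\begin{theorem}\label{thm_main}
Every critical motion satisfies the following conditions:
\begin{itemize}
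\item[(1)] \textbf{Bulk equations.} In $\Omega_\pm$,
\begin{equation}\label{bulk}
\bar D_t\rho=0,\qquad \partial_tm+\mathscr L_um=\rho\nabla\ell_\rho+s\nabla\ell_s,
\end{equation}
and
\begin{equation}\label{bulk_s}
\bar D_ts=0\quad\text{in case {\rm(F)}},\qquad T\bar D_ts=-\dv(Tj_s)\quad\text{in case {\rm(H)}}.
\end{equation}

\item[(2)] \textbf{Boundary conditions.} On $S_\pm$, one has $p=0$ if the boundary is free and $u\cdot\nu=0$ if it is fixed. In case {\rm(H)}, also $j_s\cdot\nu=0$ for either type of boundary. The principle imposes no other boundary condition.

\item[(3)] \textbf{Rankine--Hugoniot condition for momentum.} On $\Gamma$,
\[
v_s\jump m=\jump{m\,(u\cdot n)}+\jump p\,n .
\]

\item[(4)] \textbf{Rankine--Hugoniot condition for mass.} On $\Gamma$,
\[
v_s\jump\rho=\jump{\rho u}\cdot n .
\]

\item[(5)] \textbf{Rankine--Hugoniot condition for $s-\varsigma$.} In cases {\rm(F)} and {\rm(H)}, on $\Gamma$,
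\[
v_s\jump{s-\varsigma}=\jump{(s-\varsigma)u+j_s}\cdot n .
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Mass and entropy.} Keep $\varphi_\pm$, $M$, and $\Gamma$ fixed. Let $\delta\rho,\delta s,\delta w,\delta\gamma$ be test functions, and put $\delta\varsigma=-k\cdot\nabla\delta\gamma$, as \eqref{constraints} requires. Then
\begin{equation}\label{var_fields}
0=\delta\A=\iint\Big((D_tw+\ell_\rho)\delta\rho+(D_t\gamma-T)\delta s
+\rho D_t\delta w+(s-\varsigma)D_t\delta\gamma+(D_t\gamma)\,k\cdot\nabla\delta\gamma\Big).
\end{equation}
The first two terms give $D_tw=-\ell_\rho$ and $D_t\gamma=T$, so that $(D_t\gamma)k=j_s$. Lemma \ref{lem_weak}, with $(a,F)=(\rho,0)$ and with $(a,F)=(s-\varsigma,j_s)$, now gives (4), (5), the condition $j_s\cdot\nu=0$, and
\[
\bar D_t\rho=0,\qquad \bar D_t(s-\varsigma)+\dv j_s=0 .
\]
Substituting $\bar D_t\varsigma=-k\cdot\nabla T$ from \eqref{constraints} yields \eqref{bulk_s}.

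\medskip
\noindent\textit{Momentum.} Let $\xi$ be a test vector field, tangent to $\partial M$ if the domain is fixed. For each $t$, let $\eta_\epsilon(t,\cdot)$ be the flow of $\xi(t,\cdot)$, and put $J=\det\nabla\eta_\epsilon$. Replace
\[
\varphi_\pm\ \text{ by }\ \eta_\epsilon\circ\varphi_\pm,\qquad
M_\pm\ \text{ by }\ \eta_\epsilon(M_\pm),\qquad
\Gamma\ \text{ by }\ \eta_\epsilon(\Gamma),
\]
and keep the material counterparts of all densities and scalars unchanged. The new Eulerian fields are given by
\[
u_\epsilon\circ\eta_\epsilon=D_t\eta_\epsilon,\qquad
b_\epsilon\circ\eta_\epsilon=b/J,\qquad
f_\epsilon\circ\eta_\epsilon=f .
\]
Differentiation at $\epsilon=0$ gives $D_\delta u=D_t\xi$, $\bar D_\delta b=0$, and $D_\delta f=0$, so \eqref{kinematic} and \eqref{constraints} hold. Condition \eqref{labels} is preserved, $f_\epsilon$ is $C^1$, and $\delta f=-\xi\cdot\nabla f$ is continuous. The variation is therefore admissible.

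The second integral in \eqref{action} does not depend on $\epsilon$. Indeed, written over the label sets $\varphi_\pm^{-1}(M_\pm)$, it involves only the material counterparts and their time derivatives, and neither these nor the label sets have changed. After a change of variables in the first integral, we obtain
\begin{equation}\label{var_space}
0=\delta\A=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\iint J\,\ell\Big(D_t\eta_\epsilon,\frac\rho J,\frac sJ\Big)
=\iint\big(m\cdot D_t\xi+p\dv\xi\big).
\end{equation}
Take $\xi=\phi e_i$, where $e_i$ is a coordinate vector and $\phi$ is interior if the domain is fixed. Lemma \ref{lem_weak}, with $(a,F)=(m_i,pe_i)$, gives (3), the condition $p=0$ on a free boundary, and $\bar D_tm_i+\partial_ip=0$. This last equation is the momentum equation in \eqref{bulk}, because
\[
\partial_ip=m\cdot\partial_iu-\rho\,\partial_i\ell_\rho-s\,\partial_i\ell_s .
\]

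\medskip
\noindent\textit{Absence of other boundary conditions.} A condition on $S_\pm$ would come from an admissible variation vanishing near the shock. The field $\xi$ of such a variation is smooth, and subtracting the deformation generated by $\xi$ leaves a variation of the first kind above. Hence $\delta\A$ is a sum of the right-hand sides of \eqref{var_fields} and \eqref{var_space}. By \eqref{green}, their only boundary integrands are $(j_s\cdot\nu)\delta\gamma$ and $p\,\xi\cdot\nu$, and both vanish under the conditions already found.
\end{proof}

\paragraph{The equations in standard PDE notation.}
For $\ell=\frac12\rho|u|^2-\varepsilon(\rho,s)$, one has $m=\rho u$ and $p=\rho\varepsilon_\rho+s\varepsilon_s-\varepsilon$. Identity \eqref{var_space} is then the usual weak form of
\[
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=0 .
\]

\begin{remark}[Variations that are not needed]
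The proof uses only variations with $\xi_+=\xi_-$ and $\delta\Gamma=\xi\cdot n$ on the shock. The remaining ones give relations for the traces of the auxiliary fields. These relations are intermediate steps in \cite{GY} and are not part of the theorems. Since a critical motion must satisfy them too, we assert no converse to Theorem \ref{thm_main}.
\end{remark}

\section{Energy balance: deformation of time}\label{sec_energy}

The results on energy in \cite{GY} (Theorems 4.1, 5.2, 6.2 and Lemmas 5.1, 6.1) are deduced there from the trace relations just mentioned. We show that they do not need those relations either. Let
\[
\mathscr E(t)=\int_{M(t)}E\dd x,\qquad \mathcal V_{\rm shock}(t)=-\int_{M(t)}\lambda\dd x
\]
be the total energy and the dissipation potential.

\begin{theorem}\label{thm_energy}
Every critical motion satisfies the following conditions:
\begin{itemize}
\item[(1)] \textbf{Rankine--Hugoniot condition for energy.} On $\Gamma$,
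\[
v_s\jump{E-\lambda}=\jump{(E-\lambda+p)u+Tj_s}\cdot n .
\]
\item[(2)] \textbf{Global balance.} In cases {\rm(F)} and {\rm(H)}, $\mathscr E$ is constant. In case {\rm(B)},
\[
\frac{d}{dt}\mathscr E=-\frac{d}{dt}\mathcal V_{\rm shock}
=\int_\Gamma\big(v_s\jump\lambda-\jump{\lambda u}\cdot n\big)\dd\sigma .
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textit{The deformation.} For a test function $\tau$ and small $\epsilon$, the map $\Phi_\epsilon(t,x)=(t+\epsilon\tau(t,x),x)$ is a diffeomorphism with Jacobian $J=1+\epsilon\partial_t\tau$. Use it to move $\Omega_\pm$ and all particle trajectories. This preserves \eqref{labels}, leaves a fixed domain fixed, and has $\xi_\pm=-\tau u_\pm$. The tangent vector $(1,u)$ is mapped to $(c,u)$, where $c=1+\epsilon D_t\tau$. This determines the new velocity, and we transport the other fields as follows:
\[
u_\epsilon\circ\Phi_\epsilon=u/c,\qquad
b_\epsilon\circ\Phi_\epsilon=cb/J,\qquad
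f_\epsilon\circ\Phi_\epsilon=f .
\]
By the chain rule, $(\partial_tf_\epsilon+u_\epsilon\cdot\nabla f_\epsilon)\circ\Phi_\epsilon=c^{-1}D_tf$, so every integral $\iint bD_tf$ is unchanged. Since $c/J=1+\epsilon\,u\cdot\nabla\tau+O(\epsilon^2)$, the derivative of the action is
\begin{equation}\label{var_time}
\begin{aligned}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\iint\Big(J\,\ell\Big(\frac uc,\frac{c\rho}J,\frac{cs}J\Big)+c\lambda\Big)
&=\iint\big(\ell\,\partial_t\tau+(\lambda-m\cdot u)D_t\tau+(\ell-p)\,u\cdot\nabla\tau\big)\\
&=-\iint\big((E-\lambda)D_t\tau+pu\cdot\nabla\tau\big).
\end{aligned}
\end{equation}

\medskip
\noindent\textit{Admissibility.} Differentiating the fields at $\epsilon=0$ gives
\[
\delta u=-\tau\partial_tu-uD_t\tau,\qquad
\delta b=-\tau\partial_tb+b\,u\cdot\nabla\tau,\qquad
\delta f=-\tau\partial_tf .
\]
As before, $f_\epsilon$ is $C^1$ and $\delta f$ is continuous. With $\xi=-\tau u$, these formulas read
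\[
D_\delta u=D_t\xi,\qquad \bar D_\delta b=-\tau\bar D_tb,\qquad D_\delta f=-\tau D_tf .
\]
Thus \eqref{kinematic} holds. Using $D_t\gamma=T$ and the first constraint in \eqref{constraints}, we also find
\[
\bar D_\delta\varsigma+k\cdot\nabla D_\delta\gamma
=-\tau\big(\bar D_t\varsigma+k\cdot\nabla D_t\gamma\big)-j_s\cdot\nabla\tau
=-j_s\cdot\nabla\tau .
\]
The variation therefore becomes admissible once $j_s\cdot\nabla\tau$ is added to $\delta\varsigma$, which adds $-\iint Tj_s\cdot\nabla\tau$ to \eqref{var_time}.

\medskip
\noindent\textit{Energy balance.} Stationarity now reads
\[
\iint\big((E-\lambda)D_t\tau+(pu+Tj_s)\cdot\nabla\tau\big)=0,
\]
and Lemma \ref{lem_weak} gives (1). If $\tau$ depends only on $t$ in $\Omega$, the same identity says that $\mathscr E+\mathcal V_{\rm shock}$ is constant. The formula for the derivative of $\mathcal V_{\rm shock}$ follows from \eqref{green} with $(a,F)=(\lambda,0)$ and $\phi=\phi(t)$, since $\bar D_t\lambda=0$. This proves (2).
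\end{proof}

\begin{remark}[External potentials]
Both theorems remain valid if $\ell$ depends explicitly on $x$. The integrand in \eqref{var_space} then gains the term $\ell_x\cdot\xi$. It affects only the bulk equation, where it cancels the new term $\ell_x$ in $\nabla p$. Formula \eqref{var_time} is unchanged, because $\Phi_\epsilon$ does not move $x$.
\end{remark}

\section{Conclusion}

For the action principles of \cite{GY}, each balance law is the first variation along one explicit family:
\begin{itemize}
\item[(1)] varying $w$ and $\gamma$ gives the balances of $\rho$ and $s-\varsigma$;
\item[(2)] deforming space, together with the shock, gives the balance of momentum;
\item[(3)] deforming time gives the balance of $E-\lambda$.
\end{itemize}
Each law appears in weak form, so its bulk, jump, and boundary conditions follow from the same elementary lemma. The argument also explains the role of the dissipation potential. The term $\iint\lambda$ is invariant under deformations of space but not of time, and so it enters the jump condition for energy while leaving the one for momentum intact.

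\end{document}
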